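\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\TA}{T^{\mathcal A}}
\newcommand{\PA}{P^{\mathcal A}}

\begin{document}

\title[Variation and oscillation in the inverse Gaussian setting]{A short proof of the variation and oscillation inequalities for semigroups in the inverse Gaussian setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25}

\begin{abstract}
We give a short proof of the theorem of Almeida and Betancor on variation, oscillation and jump inequalities for fractional derivatives of the heat and Poisson semigroups of the inverse Gaussian measure, including all its weak type $(1,1)$ assertions. One kernel estimate bounds the operators by their Euclidean counterparts plus a positive remainder. The weak type of the remainder follows from an integration by parts, which replaces the geometric analysis of the global region.
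\end{abstract}

\maketitle

\section{Introduction}

A variational inequality measures how much a family of operators fluctuates on the way to its limit. The subject goes back to L\'epingle (\cite{Le}) for martingales and to Bourgain (\cite{Bou}) for ergodic averages. For symmetric diffusion semigroups there is a general $L^p$-theory when $1<p<\infty$ (\cite{JR} and \cite{LX}), but it does not reach $p=1$. This note concerns a nondoubling setting in which that endpoint is the main difficulty.

We first fix the definitions. For $h:(0,\infty)\to\mathbb C$, an interval $I\subset(0,\infty)$ and $q\ge1$, let
$$V_q(h;I)=\sup_{s_0<\dots<s_m,\ s_i\in I}\Big(\sum_{i=1}^m|h(s_i)-h(s_{i-1})|^q\Big)^{1/q},\qquad V_q(h)=V_q(h;(0,\infty)).$$
Let $\{t_j\}_{j\in\mathbb N}$ be a sequence decreasing to zero, and put $I_i=[2^i,2^{i+1}]$. The oscillation and the short variation of $h$ are
$$\mathcal O(h)=\Big(\sum_j\sup_{s,s'\in[t_{j+1},t_j]}|h(s)-h(s')|^2\Big)^{1/2},\qquad S_V(h)=\Big(\sum_{i\in\mathbb Z}V_2(h;I_i)^2\Big)^{1/2}.$$
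For $\lambda>0$, the jump function $\Lambda(h,\lambda)$ is the supremum of those $m$ for which there are $s_1<s_1'\le\dots\le s_m<s_m'$ with $|h(s_i')-h(s_i)|>\lambda$ for every $i$. The corresponding operators for a family $\{L_t\}_{t>0}$ are obtained by taking $h(t)=L_tf(x)$. Below this function is always continuous, so measurability causes no difficulty.

The inverse Gaussian measure on $\R^n$ is $d\gamma_{-1}=\pi^{n/2}e^{|x|^2}dx$, and its Laplacian is $\mathcal A=-\frac12\Delta-x\cdot\nabla$. The heat semigroup $\TA_t=e^{-t\mathcal A}$ has the kernel
$$\TA_t(x,y)=\frac{e^{-nt}}{\pi^{n/2}(1-e^{-2t})^{n/2}}\exp\Big(-\frac{|x-e^{-t}y|^2}{1-e^{-2t}}\Big)$$
with respect to Lebesgue measure, and the Poisson semigroup is
$$\PA_tf=\frac{t}{2\sqrt\pi}\int_0^\infty u^{-3/2}e^{-t^2/4u}\,\TA_uf\,du.$$
Fractional derivatives are taken in the sense of Weyl: if $m\in\mathbb N$ and $m-1\le\alpha<m$, then
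$$\partial_t^\alpha h(t)=\frac1{\Gamma(m-\alpha)}\int_0^\infty h^{(m)}(t+s)s^{m-\alpha-1}ds.$$

Salogni (\cite{Sa}) proved that the maximal operator of $\{\TA_t\}_{t>0}$ is of weak type $(1,1)$; see \cite{BCCS} for a nonsymmetric extension. Bruno and Sj\"ogren (\cite{BS}) determined which Riesz transforms of $\mathcal A$ have this property. Our purpose is to give a simpler proof of the following result of Almeida and Betancor (\cite[Theorem 1.1]{AB}).

\begin{thm}\label{main}
Let $\alpha\ge0$, $\rho>2$, $\lambda>0$, and let $\{t_j\}_{j\in\mathbb N}$ decrease to zero. Consider the operators $V_\rho$, $\mathcal O$, $S_V$ and $\lambda\Lambda(\cdot,\lambda)^{1/\rho}$.
\begin{enumerate}
\item[(i)] For the family $\{t^\alpha\partial_t^\alpha\TA_t\}_{t>0}$ they are bounded on $L^p(\gamma_{-1})$, $1<p<\infty$. If $\alpha\le1$, they are also bounded from $L^1(\gamma_{-1})$ into $L^{1,\infty}(\gamma_{-1})$.
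\item[(ii)] For the family $\{t^\alpha\partial_t^\alpha\PA_t\}_{t>0}$ they are bounded on $L^p(\gamma_{-1})$, $1<p<\infty$, and from $L^1(\gamma_{-1})$ into $L^{1,\infty}(\gamma_{-1})$, for every $\alpha\geq0$.
\end{enumerate}
The bounds do not depend on $\lambda$.
\end{thm}

Since $\lambda\Lambda(h,\lambda)^{1/\rho}\le V_\rho(h)$, it is enough to study the seminorm
$$N=V_\rho+\mathcal O+S_V,$$
which always acts in the variable $t$. We write $D=t\partial_t$ and $W_t(z)=(2\pi t)^{-n/2}e^{-|z|^2/2t}$. The only nonelementary result we use is the following classical one for the Euclidean heat semigroup.

\begin{thmA}
For $k=0,1,2,\dots$, the operator $F\mapsto N(D^kW_t*F)$ is bounded on $L^p(\R^n,dx)$, $1<p<\infty$, and from $L^1(\R^n,dx)$ into $L^{1,\infty}(\R^n,dx)$.
\end{thmA}

This is \cite[Lemma 2.4]{CJRW} for a Gaussian multiplied by a radial polynomial; see also \cite{Liu} and Remark \ref{rem}. The same lemma is the Euclidean input in \cite{AB}.

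The proof in \cite{AB} expands the derivatives of the kernel in Hermite polynomials and estimates the terms one by one, in a local and in a global region. The Poisson semigroup is then analysed in a similar way. At $p=1$ the global part rests on \cite[Lemmas 3.3.3 and 3.3.4]{Sa} and \cite[Lemmas 4.2--4.4]{BS}, and the last of these depends in turn on an estimate of Li and Sj\"ogren for the Laplacian with drift. We know of no other proof of the full theorem. For the Ornstein--Uhlenbeck semigroup and $\alpha=0$, Casarino, Ciatti and Sj\"ogren (\cite{CCS1}, \cite{CCS2} and \cite{CCS3}) have since proved endpoint inequalities, again by studying local and global parts separately.

We need none of those global estimates. Proposition \ref{dil} reduces fractional derivatives and the Poisson semigroup, pointwise, to the families $\{D^k\TA_t\}_{t>0}$. Proposition \ref{ker} compares these with Euclidean families, with a single error bound valid for all $x$, $y$ and $t$. For $k\le1$ the error is essentially $(1+|x|^2)e^{-|x|^2}u(x)$, where $u$ solves an elliptic equation with data in $L^1(dx)$. The main point is Proposition \ref{green}, where we obtain the weak type estimate by testing that equation against a truncation.

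Several ingredients are borrowed. Localization at the scale $1/(1+|x|)$ is due to Muckenhoupt (\cite{Mu}), and the parameter $\tanh(t/2)$ is used as in \cite{GMMST}. Controlling an error by its total variation in $t$ follows \cite{HMMT} and \cite{AB}, and time is split at about $(1+|x|)^{-2}$ as in \cite{AB} and \cite{CCS2}. The separation of long and short increments is standard (\cite{JSW}). Truncations are classical test functions for Green potentials (\cite{St} and \cite{GW}). In a related spirit, weak type estimates for Riesz transforms in nondoubling settings have recently been derived from obstacle problems (\cite{GM} and \cite{Muk}).

The letters $C$ and $c$ stand for positive constants whose values may vary. Unless otherwise indicated, they do not depend on $x$, $y$, $t$, or on the functions and cubes involved. We put
$$w(x)=1+|x|^2,\qquad r=e^{-t},\qquad\sigma=\sqrt{1-e^{-2t}},$$
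and note that $\frac12\min\{t,1\}\le\sigma^2\le2t$.

\section{Auxiliary results}

\subsection{Averages of dilations}
The seminorm $N$ satisfies Minkowski's integral inequality. The definitions also give
\begin{equation}\label{triv}
N(h(\cdot\wedge\tau))\le N(h),\quad\tau>0,\qquad\text{and}\qquad N(h)\le3V_2(h)\le3\int_0^\infty|h'(t)|\,dt,
\end{equation}
the last inequality holding for continuous, piecewise smooth $h$.

\begin{prop}\label{dil}
If $H(t)=\int_0^\infty h(tv)\kappa(v)\,dv$ converges absolutely for every $t>0$, then
$$N(H)\le CN(h)\int_0^\infty(1+|\log v|)|\kappa(v)|\,dv.$$
\end{prop}

\begin{proof}
Every function $d$ satisfies
\begin{equation}\label{ls}
V_2(d)^2\le S_V(d)^2+4\sum_{i\in\mathbb Z}\sup_{I_i}|d|^2.
\end{equation}
Indeed, the increments with both endpoints in the same interval $[2^i,2^{i+1})$ are controlled by the first term, and each such interval contains an endpoint of at most two other increments.

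Let $1/2\le v\le2$, $d=h(v\,\cdot)-h$ and $\varepsilon_i=V_2(h;I_{i-1})+V_2(h;I_i)+V_2(h;I_{i+1})$. Then $\sup_{I_i}|d|\le\varepsilon_i$ and $V_2(d;I_i)\le2\varepsilon_i$, so $V_2(d)\le CS_V(h)$ by \eqref{ls}. Any $v>0$ is a product of at most $1+|\log_2v|$ factors in $[1/2,2]$. Since $V_2$ is invariant under dilations, telescoping gives
$$V_2(h(v\,\cdot)-h)\le C(1+|\log v|)S_V(h),\qquad v>0.$$
By \eqref{triv}, $N(h(v\,\cdot))\le C(1+|\log v|)N(h)$. Minkowski's inequality finishes the proof.
\end{proof}

\begin{rem}\label{rem}
Let $\|\cdot\|$ be the norm of $L^2((0,\infty),dt/t)$. The Cauchy--Schwarz inequality on each $I_i$, together with \eqref{ls}, gives $S_V(h)\le\|Dh\|$ and $V_2(h)\le C(\|h\|+\|Dh\|)$. Hence, apart from the variation and the oscillation of $W_t*F$ itself, all the operators in Theorem A are dominated by the usual Littlewood--Paley functions.
\end{rem}

\subsection{A kernel estimate}
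We use the variables
$$a=\frac{y-rx}\sigma,\qquad b=\frac{x-ry}\sigma,\qquad s=\frac{1-r}{1+r}=\tanh\frac t2.$$
Then $\TA_t(x,y)=\pi^{-n/2}r^n\sigma^{-n}e^{-|b|^2}$, and
\begin{equation}\label{id}
b+a=\sqrt s\,(x+y),\qquad b-a=\frac{x-y}{\sqrt s},\qquad|b|^2-|a|^2=|x|^2-|y|^2,\qquad b+ra=\sigma x.
\end{equation}
Set $A=1+|a|$ and $B=1+t+|b|$. We claim that
\begin{equation}\label{der}
|D^j\TA_t(x,y)|\le CA^jB^j\,\TA_t(x,y),\qquad j=0,1,2,\dots
\end{equation}
Let $\beta=t/(2\sinh t)$, so that every $D^i\beta$ is bounded. Differentiation gives
$$Da=\beta b,\qquad Db=\beta a,\qquad D\TA_t(x,y)=-(nt+nr\beta+2\beta\,a\cdot b)\,\TA_t(x,y).$$
By induction, $D^j\TA_t(x,y)/\TA_t(x,y)$ is a polynomial of degree at most $j$ in $a$ and at most $j$ in $(t,b)$, whose coefficients are functions of $t$ that are bounded together with all their $D$-derivatives. This proves \eqref{der}.

Divide each cube $\nu+[0,1)^n$, $\nu\in\mathbb Z^n$, into equal cubes of side $1/(1+\lceil|\nu|\rceil)$, and call the resulting partition $\mathcal Q$. If $Q\in\mathcal Q$ and $x,y$ belong to the concentric triple $3Q$, then the side of $Q$ is comparable to $w(x)^{-1/2}$, and hence $\big||x|^2-|y|^2\big|\le C$. The first of these facts also shows, by comparing volumes, that the cubes $3Q$ have bounded overlap.

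We compare $\TA_t(x,y)$ with $H_t(x,y)=e^{(|y|^2-|x|^2)/2}W_t(x-y)$, stopped at the time $1/w(x)$.

\begin{prop}\label{ker}
Let $k\geq0$ be an integer, $x\in Q\in\mathcal Q$, $y\in\R^n$ and $\tau=1/w(x)$. Define
$$E_t(x,y)=D^k\TA_t(x,y)-\chi_{3Q}(y)\,(D^kH)_{t\wedge\tau}(x,y).$$
Then, with $(k-1)_+=\max\{k-1,0\}$,
$$|\partial_tE_t(x,y)|\le C(w(x)+t)A^{2k+4}B^{(k-1)_+}\,\TA_t(x,y),\qquad t\ne\tau.$$
\end{prop}

\begin{proof}
We omit the arguments $x,y$ and write $w=w(x)$. The last identity in \eqref{id} gives $|b|\le|a|+\sqrt{2tw}$. Hence $B^2/t\le C(w+t)A^2$ if $t>\tau$, and $B\le CA$ if $t<\tau$.

If $t>\tau$, then $\partial_tE_t=t^{-1}D^{k+1}\TA_t$. The estimate follows from \eqref{der}, because $B^{k+1}\le B^2B^{(k-1)_+}$.

If $t<\tau$ and $y\notin3Q$, then $|\partial_tE_t|=t^{-1}|D^{k+1}\TA_t|\le Ct^{-1}A^{2k+2}\TA_t$. This suffices, since
$$1/w\le C|x-y|^2=Cs|b-a|^2\le CtA^2.$$

Finally, let $t<\tau$ and $y\in3Q$. By \eqref{id}, $|b|^2=\frac12(|x|^2-|y|^2)+\frac s4|x+y|^2+\frac1{4s}|x-y|^2$. Therefore $H_t=e^q\,\TA_t$, where
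$$q=\frac n2\log\frac{e^{2t}-1}{2t}+\frac14\tanh\frac t2\;|x+y|^2+\frac14\Big(\coth\frac t2-\frac2t\Big)|x-y|^2.$$
The three functions of $t$ appearing here are smooth on $[0,1]$ and vanish at $0$, and $|x\pm y|^2\le Cw$. Thus $|D^jq|\le Ctw\le C$, and so $|D^j(1-e^q)|\le Ctw$, for $0\le j\le k+1$. By Leibniz' rule and \eqref{der},
\[|\partial_tE_t|=t^{-1}\big|D^{k+1}\big((1-e^q)\TA_t\big)\big|\le CwA^{2k+2}\TA_t.\qedhere\]
\end{proof}

\subsection{A weak type inequality}
To absorb the powers of $A$ we shall replace $e^{-|a|^2}$ by $e^{-2|a|^2/3}$. This leads to the operators
$$M_tg(x)=\Big(\frac2{3\pi}\Big)^{n/2}\int_{\R^n}g(rx+\sigma a)e^{-2|a|^2/3}da,\qquad Ug=\int_0^\infty e^{-nt}M_tg\,dt.$$

\begin{prop}\label{green}
For every $0\le g\in L^1(dx)$ and $\lambda>0$,
$$\gamma_{-1}\big(\{x:w(x)e^{-|x|^2}Ug(x)>\lambda\}\big)\le\frac{4\pi^{n/2}}\lambda\int_{\R^n}g\,dx.$$
\end{prop}

\begin{proof}
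We may assume that $0\le g\in C_c^\infty(\R^n)$. The general case follows from Fatou's lemma, on approximating $g$ in $L^1(dx)$ and almost everywhere. Then $u=Ug$ is nonnegative and smooth, and it is bounded together with each of its derivatives. The definition of $M_t$ is Mehler's formula for a Gaussian of variance $3/4$, and an integration by parts in $a$ gives $\partial_tM_tg=(\frac34\Delta-x\cdot\nabla)M_tg$. Integrating $\partial_t(e^{-nt}M_tg)$ over $(0,\infty)$, we find that
\begin{equation}\label{pde}
-\operatorname{div}\big(\tfrac34\nabla u-ux\big)=g.
\end{equation}
Define $\psi$ by $e^{-2\psi}=we^{-|x|^2}$. Then $\nabla\psi=\theta x$, where $\theta=1-1/w\in[0,1]$. Put
$$\phi=\min\{e^{-2\psi}u,\lambda\},\qquad\zeta=e^\psi\phi.$$
These functions are Lipschitz, and they and their gradients are $O(e^{-|x|^2/4})$. This justifies the integrations by parts below.

On $\{\phi<\lambda\}$ we have $u=e^\psi\zeta$. On $\{\phi=\lambda\}$ the gradient $\nabla\phi=e^{-\psi}(\nabla\zeta-\theta\zeta x)$ vanishes almost everywhere. Hence, almost everywhere in $\R^n$,
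\begin{align*}
\big(\tfrac34\nabla u-ux\big)\cdot\nabla\phi
&=\big(\tfrac34\nabla\zeta-(1-\tfrac34\theta)\zeta x\big)\cdot(\nabla\zeta-\theta\zeta x)\\
&=\tfrac34|\nabla\zeta|^2-\zeta\,x\cdot\nabla\zeta+\theta(1-\tfrac34\theta)|x|^2\zeta^2.
\end{align*}
Now $-\int\zeta\,x\cdot\nabla\zeta\,dx=\frac n2\int\zeta^2dx$, and $\theta(1-\frac34\theta)|x|^2\ge\frac14\theta|x|^2\ge\frac14(|x|^2-1)$. Testing \eqref{pde} against $\phi$ therefore gives
$$\lambda\int g\,dx\ge\int g\phi\,dx\ge\int\Big(\frac n2+\frac{|x|^2-1}4\Big)\zeta^2dx\ge\frac14\int w\zeta^2dx=\frac14\int\phi^2e^{|x|^2}dx.$$
Since $\phi=\lambda$ on the set in the statement, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $f\in L^p(\gamma_{-1})$, $1\le p<\infty$. Then $(1+|y|)^jf(y)\in L^1(dy)$ for every $j$. By \eqref{der}, for each $x$ the function $t\mapsto\TA_tf(x)$ can be differentiated any number of times under the integral sign, and it decays exponentially at infinity together with its derivatives. Moreover, $|\TA_tf(x)|\le Ct^{-n/2}\|f\|_{L^1(dx)}$.

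\subsection{The heat semigroup: derivatives of integer order}\label{int}
We show that $f\mapsto N(D^k\TA_tf)$ is bounded on $L^p(\gamma_{-1})$, $1<p<\infty$, for every integer $k\ge0$, and is of weak type $(1,1)$ for $k=0,1$.

Put $F_Q(y)=e^{|y|^2/2}f(y)\chi_{3Q}(y)$. For $x\in Q\in\mathcal Q$ and $\tau=1/w(x)$ we have
$$D^k\TA_tf(x)=e^{-|x|^2/2}\big((D^kW)_{t\wedge\tau}*F_Q\big)(x)+\int_{\R^n}E_t(x,y)f(y)\,dy.$$
By \eqref{triv} and Proposition \ref{ker},
$$N(D^k\TA_tf(x))\le Lf(x)+CRf(x),$$
where $Lf(x)=e^{-|x|^2/2}N(D^kW_t*F_Q(x))$ for $x\in Q$, and
$$Rf(x)=\int_{\R^n}K(x,y)|f(y)|\,dy,\qquad K(x,y)=\int_0^\infty(w(x)+t)A^{2k+4}B^{(k-1)_+}\TA_t(x,y)\,dt.$$

\smallskip
\noindent{\bf (a)} \emph{The operator $L$.} On $3Q$ the function $e^{|x|^2}$ is comparable to a constant, uniformly in $Q$. Hence Theorem A gives, for $1<p<\infty$ and $\lambda>0$,
$$\int_Q(Lf)^p\,d\gamma_{-1}\le C\int_{3Q}|f|^p\,d\gamma_{-1},\qquad\gamma_{-1}(\{x\in Q:Lf(x)>\lambda\})\le\frac C\lambda\int_{3Q}|f|\,d\gamma_{-1}.$$
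Summing over $Q$ and using the bounded overlap, we obtain both bounds for $L$.

\smallskip
\noindent{\bf (b)} \emph{The operator $R$ for $1<p<\infty$.} We must show that the kernel $K_p(x,y)=e^{(|x|^2-|y|^2)/p}K(x,y)$ defines a bounded operator on $L^p(dx)$. By \eqref{id},
$$e^{(|x|^2-|y|^2)/p}e^{-|b|^2}=e^{-|a|^2/p-(1-1/p)|b|^2}\qquad\text{and}\qquad w(x)\le2w(y)(1+|b-a|^2).$$
This exponential absorbs all powers of $|a|$ and $|b|$, while $r^n$ absorbs those of $t$. Thus
$$K_p(x,y)\le C\min\{w(x),w(y)\}\int_0^\infty e^{-t/2}\sigma^{-n}e^{-c(|a|^2+|b|^2)}dt,$$
and the right side is symmetric in $x$ and $y$. The identity $b+ra=\sigma x$ implies that $3(|a|^2+|b|^2)\ge|a|^2+\sigma^2|x|^2$. Since $dy=\sigma^nda$, the integral of the right side with respect to $y$ is at most
$$Cw(x)\int_0^\infty e^{-t/2}e^{-c\min\{t,1\}|x|^2}dt\le C.$$
Schur's test gives the required bound.

\smallskip
\noindent{\bf (c)} \emph{The operator $R$ for $p=1$ and $k\le1$.} Now $B$ does not occur in $K$. Let $g(y)=e^{|y|^2}|f(y)|$, so that $\pi^{n/2}\|g\|_{L^1(dx)}=\|f\|_{L^1(\gamma_{-1})}$. By \eqref{id}, $A^{2k+4}e^{-|b|^2}\le Ce^{|y|^2-|x|^2}e^{-2|a|^2/3}$, and hence
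$$Rf(x)\le Ce^{-|x|^2}\int_0^\infty(w(x)+t)e^{-nt}M_tg(x)\,dt.$$
We split the integral at $t=w(x)$. Since $M_tg\le C\|g\|_{L^1(dx)}$ for $t\ge1$, we get
$$Rf(x)\le Cw(x)e^{-|x|^2}Ug(x)+Ce^{-3|x|^2/2}\|g\|_{L^1(dx)}.$$
Proposition \ref{green} applies to the first term, and $e^{-3|x|^2/2}\in L^1(\gamma_{-1})$. Thus $R$ is of weak type $(1,1)$.

\subsection{The heat semigroup: fractional derivatives}
Suppose that $h$ is smooth and that $D^jh(t)\to0$ as $t\to\infty$, for every $j\ge0$. The function $h_m(t)=t^mh^{(m)}(t)$ is a linear combination of $h,Dh,\dots,D^mh$. If $\alpha$ is an integer, the definition of the Weyl derivative gives $t^\alpha\partial_t^\alpha h=-h_\alpha$. Otherwise, with $m=\lceil\alpha\rceil$, a change of variables gives
$$t^\alpha\partial_t^\alpha h(t)=\frac1{\Gamma(m-\alpha)}\int_1^\infty h_m(tv)\,\frac{(v-1)^{m-\alpha-1}}{v^m}\,dv.$$
The density here is integrable against $1+\log v$, because $0<\alpha<m$, so Proposition \ref{dil} applies. In both cases,
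\begin{equation}\label{frac}
N(t^\alpha\partial_t^\alpha h)\le C\sum_{k=0}^{\lceil\alpha\rceil}N(D^kh).
\end{equation}
Taking $h(t)=\TA_tf(x)$ and using Subsection \ref{int}, we obtain (i).

\subsection{The Poisson semigroup}
Let $h(t)=\TA_tf(x)$, $\tilde h(t)=h(t^2)$ and $\varphi(z)=\pi^{-1/2}ze^{-z^2/4}$. The subordination formula reads $\PA_tf(x)=\int_0^\infty\tilde h(v)\varphi(t/v)\,dv/v$. Since $\tilde h(v)=O(v^{-n})$ and $|D^k\varphi(z)|\le Cze^{-z^2/8}$, we may differentiate under the integral sign. After a change of variables,
$$D^k\PA_tf(x)=\int_0^\infty\tilde h(tv)\,(D^k\varphi)(1/v)\,\frac{dv}v,\qquad k=0,1,2,\dots$$
In particular these functions are $O(t^{-n})$. By \eqref{frac} and Proposition \ref{dil},
$$N(t^\alpha\partial_t^\alpha\PA_tf(x))\le CN(\tilde h),\qquad\alpha\ge0.$$
Finally, $V_\rho(\tilde h)=V_\rho(h)$, $S_V(\tilde h)\le\sqrt2\,S_V(h)$, and the oscillation of $\tilde h$ along $\{t_j\}$ equals that of $h$ along $\{t_j^2\}$. Hence (ii) follows from the case $k=0$ of Subsection \ref{int}, applied with the sequence $\{t_j^2\}$. This completes the proof of Theorem \ref{main}. \qed

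\end{document}
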